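# Countable OD sets in the Solovay model: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei proved that, in the Solovay model, every countable ordinal-definable family of sets of reals has only ordinal-definable members. We prove this in three short steps from textbook properties of the Lévy collapse. Stern's theorem on definable equivalence relations, used in earlier proofs, becomes a corollary. In a separate section we remove the restriction to sets of reals, answering a question of Kanovei.

## 1. Introduction

Let $\Omega$ be inaccessible in $L$. Let $P=\mathrm{Coll}(\omega,{<}\Omega)$ be the poset of finite partial functions $p$ on $\Omega\times\omega$ with $p(\alpha,n)<\alpha$. The *Solovay model* is $M=L[G]$, where $G$ is $P$-generic over $L$.

A set is $\mathrm{OD}(a)$ if it is definable in $M$ from $a$ and ordinals. It is OD if ordinals suffice, and ROD if it is $\mathrm{OD}(a)$ for some real $a$. "Countable" includes finite.

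**Theorem 1** (Kanovei [5]). *In $M$, every member of a countable OD family of sets of reals is OD.*

### Previous proofs

Kanovei [5] first shows that the family has a ROD member, using an auxiliary forcing with "double names" whose theory occupies most of his paper. He then invokes a theorem of Stern [10] (see also [4]): in $M$, if an OD equivalence relation on the reals has countably many classes, then every class is OD.

The simplest earlier proof known to me is that of Kanovei and Lyubetsky [6, Theorem 1.2(i)]. As I recall it, they use countable separating sets of reals to replace the family by a pairwise disjoint one, code the new family by reals, and again invoke Stern's theorem.

Stern's theorem is itself the case of Theorem 1 for partitions of the reals. So both arguments reduce the theorem to a special case that needs its own proof.

### What is new

Section 2 proves Theorem 1 outright. Step 1 is the separation idea, which I credit to [6]. Steps 2 and 3 replace both the reduction to disjoint families and the whole proof of Stern's theorem.

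The simplification comes from applying the forcing theorem to the single statement "every member of the family is $\mathrm{OD}(h)$". This transfers the whole family to an independent generic filter. A form of Solovay's mutual genericity argument then removes the parameter. No equivalence relation, dichotomy theorem, auxiliary forcing or perfect set construction is needed.

Section 3 is a supplement and is not used for Theorem 1. It replaces Step 1 by a longer argument to obtain the following result, which to my knowledge is new.

**Theorem 2.** *In $M$:*

*(a) every member of an OD set of cardinality at most $\aleph_1$ is ROD;*

*(b) every member of a countable OD set, of any kind, is OD.*

Part (b) answers the question in the last section of [5]. Since $2^{\mathfrak c}=\aleph_2$ in $M$, part (a) proves clause (III) of the conjecture stated there. The analogue of (b) for the choiceless Solovay model is [6, Theorem 1.2(ii)]. An analogue for Cohen extensions is the subject of an unpublished 2026 note of Chen, which attributes the proof to GPT-6 Astra. I know that note only through its citation in [1].

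## 2. Proof of Theorem 1

For $\alpha<\Omega$, let $P_\alpha$ consist of the conditions with domain contained in $\alpha\times\omega$, and let $G_\alpha=G\cap P_\alpha$. We work in $M$, so all filters mentioned belong to $M$.

We use two standard facts ([9]; [3, Chapter 26]). In both, $a$ is a real and $\alpha<\Omega$.

**(F1)** $\Omega=\omega_1$, and every real lies in $L[G_\beta]$ for some $\beta<\Omega$. Only countably many subsets of $P_\alpha$ lie in $L[a]$. Hence every condition in $P_\alpha$ belongs to a filter on $P_\alpha$ generic over $L[a]$.

**(F2)** Suppose that $h\subseteq P_\alpha$ is generic over $L[a]$ and that $\varphi(a,h)$ holds, where $\varphi$ may have ordinal parameters. Then there is $q\in h$ such that $\varphi(a,k)$ holds for every $k\subseteq P_\alpha$ that is generic over $L[a]$ and contains $q$.

Fact (F2) is the forcing theorem over $L[a]$. Indeed, by Solovay's factor lemma, $M$ is a $P$-generic extension of $L[a][k]$ for each such generic $k$. Since $P$ is weakly homogeneous, $\varphi(a,k)$ holds in $M$ exactly when $L[a][k]$ satisfies "$P$ forces $\varphi(\check a,\check k)$".

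**Proof of Theorem 1.** Let $\mathcal X=\{X_m:m<\omega\}$ be a nonempty OD family of sets of reals. The enumeration need not be definable or injective.

*Step 1: $\mathcal X\subseteq\mathrm{OD}(a)$ for some real $a$.* Choose reals $r_n$, $n<\omega$, such that any two distinct members of $\mathcal X$ differ at some $r_n$. Let $a$ code the sequence $(r_n)$ and the set $T=\{(m,n):r_n\in X_m\}$. Then $X_m$ is the unique $X\in\mathcal X$ such that $r_n\in X\Leftrightarrow(m,n)\in T$ for all $n$. So $X_m$ is $\mathrm{OD}(a)$.

*Step 2: $\mathcal X\subseteq\mathrm{OD}(h)$ for some $h$ generic over $L[a]$.* Fix $\alpha<\Omega$ with $a\in L[G_\alpha]$. Then $\mathcal X\subseteq\mathrm{OD}(G_\alpha)$. Since $\mathcal X$ is OD, this is a statement about $G_\alpha$ and ordinals alone. By (F2) over $L$, there is $p\in P_\alpha$ such that $\mathcal X\subseteq\mathrm{OD}(h)$ for every $L$-generic $h\subseteq P_\alpha$ containing $p$. By (F1), we can take such an $h$ generic over $L[a]$.

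*Step 3: every set $X$ that is both $\mathrm{OD}(a)$ and $\mathrm{OD}(h)$ is OD.* Write $X=F(h)$, where $F$ is an OD function on the subsets of $P_\alpha$. Since $X$ is $\mathrm{OD}(a)$, the equation $F(h)=X$ is a statement about $a$, $h$ and ordinals. By (F2), there is $q\in P_\alpha$ such that $Y=X$ satisfies the following, with $b=a$:

> There is a real $b$ such that $F(k)=Y$ for every $k\subseteq P_\alpha$ that is generic over $L[b]$ and contains $q$.

No other $Y$ satisfies this. Given a witness $b$ for $Y$, use (F1) to take $k\ni q$ generic over $L[a,b]$; then $Y=F(k)=X$. The displayed property therefore defines $X$ from $F$, $\alpha$ and $q$, all of which are OD. ∎

## 3. Supplement: arbitrary sets

Only Step 1 used that the members of $\mathcal X$ are sets of reals. So Theorem 2(b) follows from Theorem 2(a): merge the countably many real parameters into one real $a$, and apply Steps 2 and 3.

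We derive (a) from a small index property of the collapse algebra. The strategy of conjugating long families of automorphisms comes from Lascar and Shelah's work on saturated structures [7]. Automorphisms built by initial segments also appear, as double names, in [5].

### 3.1. The small index property

In this subsection we work in $L$, and *small* means of size less than $\Omega$.

Let $B$ be the Boolean completion of $P$, and let $B_\delta$ be the complete subalgebra generated by $P_\delta$. For $\delta<\Omega$ the algebra $B_\delta$ is small. By the $\Omega$-chain condition, $B_\Omega:=B$ is the union of these algebras. For limit $\delta$, the union $\bigcup_{\gamma<\delta}B_\gamma$ is dense in $B_\delta$.

Let $A=\mathrm{Aut}(B)$, and let $A_\delta$ be the pointwise stabilizer of $B_\delta$. Say that $f\in A$ *preserves* $B_\delta$ if $f[B_\delta]=B_\delta$. We use three routine observations.

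- **(i)** Every automorphism of $B_\delta$ extends to one of $B$ that acts trivially on the coordinates $\geq\delta$, because $P$ is a product.
- **(ii)** For any small subset of $A$, there are arbitrarily large $\delta<\Omega$ such that all its members preserve $B_\delta$. To find one, close off under the maps and their inverses in $\omega$ steps.
- **(iii)** Let $(\delta_i)$ be an increasing sequence of limit length with supremum $\delta\leq\Omega$. Suppose that $f_i\in A$ preserves $B_{\delta_i}$ and agrees there with every later $f_j$. Then some $f\in A$ preserves $B_\delta$ and agrees with each $f_i$ on $B_{\delta_i}$. Indeed, the union of the restrictions is an automorphism of a dense subalgebra of $B_\delta$. Extend it to $B_\delta$ and apply (i).

**Proposition 3.** *If $A$ acts on a set $Z$ with $|Z|\leq\Omega$, then every $z\in Z$ is fixed by $A_\delta$ for some $\delta<\Omega$.*

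We need three lemmas.

**Lemma 4.** *There is a free subgroup $\Phi\leq A$ of rank $2^\Omega$ that preserves every $B_\delta$ and has the following property. For each small subgroup $\Gamma\leq\Phi$ and each $\varepsilon<\Omega$, there is a partition of unity $(c_w)_{w\in\Gamma}$, depending only on coordinates $\geq\varepsilon$, such that $v(c_w)=c_{vw}$ for all $v,w\in\Gamma$.*

*Proof.* Let $\Phi$ be the free group on the set of functions $\Omega\to2$. For each infinite cardinal $\kappa<\Omega$, restriction of functions gives a homomorphism from $\Phi$ to the free group $\Phi_\kappa$ on the functions $\kappa\to2$. Using GCH, identify the underlying set of $\Phi_\kappa$ with $\kappa^+$.

Let $\Phi$ act on $P$ by left multiplication on all the values $p(\kappa^+,n)$, leaving other values unchanged. The induced action on $B$ preserves every $B_\delta$.

A small subgroup $\Gamma$ involves a small set of generators. These have distinct restrictions to some infinite cardinal $\kappa$ with $\varepsilon\leq\kappa<\Omega$, so $\Gamma$ acts freely on $\kappa^+$. Choose $R\subseteq\kappa^+$ meeting each orbit exactly once. Let $c_w$ be the Boolean value of "the generic value at $(\kappa^+,0)$ lies in $wR$". These elements are as required. They also show that the action is faithful, so we may regard $\Phi$ as a subgroup of $A$. ∎

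**Lemma 5.** *Let $\Gamma\leq\Phi$ be small and let $\delta\leq\varepsilon<\Omega$. Let $\rho:\Gamma\to\mathrm{Aut}(B_\varepsilon)$ be a homomorphism such that each $\rho_w$ agrees with $w$ on $B_\delta$. Then there is $t\in A_\delta$ such that $tvt^{-1}$ agrees with $\rho_v$ on $B_\varepsilon$ for every $v\in\Gamma$.*

*Proof.* Take $(c_w)$ from Lemma 4. By (i), extend the automorphism $\rho_ww^{-1}$ of $B_\varepsilon$ to $t_w\in A$. Then $t_w$ lies in $A_\delta$ and fixes $c_w$. Let $t\in A_\delta$ act as $t_w$ below $c_w$, for each $w$. For $b\in B_\varepsilon$,

$$b\wedge c_w\ \overset{t^{-1}}{\longmapsto}\ w\rho_w^{-1}(b)\wedge c_w\ \overset{v}{\longmapsto}\ vw\rho_w^{-1}(b)\wedge c_{vw}\ \overset{t}{\longmapsto}\ \rho_v(b)\wedge c_{vw}.$$

Taking the join over $w$ gives $tvt^{-1}(b)=\rho_v(b)$. ∎

Now let $(\sigma_j)_{j\in J}$ freely generate a subgroup $\Gamma\leq\Phi$, and let $\pi_j\in A$ for $j\in J$. Consider the following equations in the unknowns $f,g\in A$:

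$$\pi_j\,f\sigma_jf^{-1}=g\sigma_jg^{-1}\qquad(j\in J).\tag{E}$$

A *partial solution* is a triple $(f,g,\delta)$ such that $f$ and $g$ preserve $B_\delta$ and (E) holds on $B_\delta$. A triple $(f',g',\delta')$ *extends* it if $\delta'>\delta$ and $f',g'$ agree with $f,g$ on $B_\delta$.

If $f$ preserves $B_\delta$, then the restriction of $f\sigma_jf^{-1}$ to $B_\delta$ depends only on the restriction of $f$ to $B_\delta$. Consequently the equations persist when we take limits by (iii).

**Lemma 6.** *If $J$ is small, every partial solution $(f,g,\delta)$ with $\delta<\Omega$ extends to a partial solution $(f',g',\delta')$ with $\delta'<\Omega$.*

*Proof.* We describe a move that assumes only that (E) holds on $B_\delta$ and that $g$ preserves $B_\delta$. By (ii), choose $\varepsilon>\delta$ such that $f$, $g$ and all $\pi_j$ preserve $B_\varepsilon$. By freeness, the assignment

$$\sigma_j\longmapsto (g^{-1}\pi_jf\sigma_jf^{-1}g)\restriction B_\varepsilon$$

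defines a homomorphism $\rho:\Gamma\to\mathrm{Aut}(B_\varepsilon)$. Our assumptions imply that each $\rho_w$ agrees with $w$ on $B_\delta$. Take $t$ from Lemma 5 and replace $g$ by $gt$. This leaves $g$ unchanged on $B_\delta$. Now (E) holds on $B_\varepsilon$, and $f$ preserves $B_\varepsilon$.

We can therefore repeat the move at $\varepsilon$, exchanging the roles of $f$ and $g$ and using $\pi_j^{-1}$ in place of $\pi_j$. Alternating in this way gives $\delta=\varepsilon_0<\varepsilon_1<\cdots$ such that (E) holds on $B_{\varepsilon_n}$ at stage $n$. For even $n$, the current $g$ preserves $B_{\varepsilon_n}$ and never changes there again. For odd $n$, the same holds for $f$. Put $\delta'=\sup_n\varepsilon_n$ and take both limits by (iii). ∎

*Proof of Proposition 3.* Write $Z=\{z_i:i<\Omega\}$, and suppose that no $A_\delta$ fixes $z$. We construct $\sigma_i$, $\pi_i$ and a chain of triples $(f_i,g_i,\delta_i)$ for $i<\Omega$. The $i$th triple will be a partial solution of the equations with $j<i$. Start with $(\mathrm{id},\mathrm{id},0)$, and use (iii) at limits.

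At stage $i$, choose $\pi_i\in A_{\delta_i}$ with $\pi_iz\neq z$. There are $2^\Omega$ free generators of $\Phi$ not yet used. They have at most $\Omega^{<\Omega}=\Omega$ different restrictions to $B_{\delta_i}$ and $\{z_j:j<i\}$. Choose distinct unused generators $s,s'$ with the same restrictions, and put $\sigma_i=s^{-1}s'$. Then $\sigma_i$ lies in $A_{\delta_i}$ and fixes $z_j$ for all $j<i$.

The $\sigma_j$, $j\leq i$, freely generate a subgroup, since they use disjoint pairs of generators. The new equation holds on $B_{\delta_i}$, because both sides are the identity there. Lemma 6 now gives the next triple.

A final application of (iii) gives $f,g\in A$ such that

$$\pi_i=(g\sigma_ig^{-1})(f\sigma_if^{-1})^{-1}\qquad\text{for all }i<\Omega.$$

For large $i$, the map $\sigma_i$ fixes both $f^{-1}z$ and $g^{-1}z$. Then $\pi_iz=z$, a contradiction. ∎

### 3.2. Proof of Theorem 2(a)

Regard $G$ as an ultrafilter on $B$. We use the theorem of Vopěnka and Hájek ([8]; see [2, §3.5]): if $G,H$ are $L$-generic ultrafilters on $B$ with $L[G]=L[H]$, then $H=\theta[G]$ for some automorphism $\theta\in L$ of $B$.

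Let $\mathcal X=\{x:\varphi(x)\}$ be nonempty and of size at most $\aleph_1=\Omega$ in $M$, where $\varphi$ has ordinal parameters. By weak homogeneity, the trivial condition forces that $\varphi$ defines a nonempty set of size at most $\Omega$. Fix a name $\dot e$ for a surjection from $\Omega$ onto that set.

In $L$, let $Z$ consist of the $B$-names $\tau$ with $\Vdash\varphi(\tau)$, taken modulo forced equality. The group $A$ acts on $Z$ by the symmetry lemma. Each $\tau\in Z$ is determined by the Boolean values of the statements "$\nu$ is least with $\dot e(\nu)=\tau$", for $\nu<\Omega$. Fewer than $\Omega$ of these values are nonzero, by the chain condition. Hence $|Z|\leq\Omega^{<\Omega}=\Omega$.

Let $x\in\mathcal X$. Then $x=\tau^G$ for some $\tau\in Z$, namely a name for a suitable $\dot e(\nu)$. By Proposition 3, some $A_\delta$ fixes $\tau$ in $Z$.

**Claim.** *If $H$ is an $L$-generic ultrafilter on $B$ with $L[H]=M$ and $H\cap B_\delta=G\cap B_\delta$, then $\tau^H=x$.*

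We may assume that $H\neq G$. Take $\theta\in A$ with $\theta[G]=H$, and take $c\in G\setminus H$. For $b\in B_\delta$ we have $b\in G$ if and only if $\theta^{-1}b\in G$. So, by genericity, $G$ contains

$$d=c\wedge\theta^{-1}(\neg c)\wedge\bigwedge_{b\in B_\delta}(b\leftrightarrow\theta^{-1}b).$$

The elements $d$ and $\theta d$ are disjoint, and $\theta(d\wedge b)=\theta d\wedge b$ for all $b\in B_\delta$. Let $\pi$ act as $\theta$ below $d$, as $\theta^{-1}$ below $\theta d$, and as the identity below $\neg(d\vee\theta d)$. Then $\pi\in A_\delta$ and $\pi[G]=H$. Therefore $\tau^H=(\pi\tau)^{\pi[G]}=\tau^G=x$, which proves the claim.

The claim defines $x$ in $M$ from $G\cap B_\delta$ and parameters in $L$. Through a constructible enumeration of $B_\delta$, the set $G\cap B_\delta$ corresponds to a bounded subset of $\omega_1$, which is coded by a real. Thus $x$ is ROD. ∎
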